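# CAUSAL EXTENDED EINSTEIN-MAXWELL MODEL FOR PASSIVE MEDIA

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear Einstein-Maxwell model is constructed for deformable anisotropic media with relaxing polarization and magnetization. The stress-energy tensor is obtained by variation, and the entropy production is calculated exactly. We prove that a linear constitutive law of any finite order, without instantaneous response, can be realized in this model with non-negative entropy production and a stable equilibrium if and only if it is passive. For every such law the coupled equations for gravity, field and matter are causal and locally well-posed at arbitrary values of the electromagnetic field and of the polarization. The unpolarized medium is only required to be mechanically stable and causal. As an application, we show that Balakin's relaxation law cannot hide the energy of the field, and we find an exact isotropic cosmological solution which hides its anisotropy.

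**Key words**: *anisotropic medium, polarization, magnetization, Einstein-Maxwell theory, passivity, entropy production, Cauchy problem.*

## 1 Introduction

The polarization and magnetization of a medium follow the applied field with a delay. In a non-stationary process they store energy and produce heat, and in general relativity both effects contribute to the source of gravity. Balakin [1] described this situation by an *extended Einstein-Maxwell model*, whose constitutive equations contain convective derivatives of arbitrary order. He obtained cosmological solutions in which the field is present but drops out of the Einstein equations [1,2]. Three questions were left open. The stress-energy tensor was derived for an instantaneous response and then adopted for relaxing media as an ansatz. The analysis of the second law was postponed. The hyperbolicity of the equations was not established.

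Related work has followed several directions. Covariant variational principles give the stress-energy tensor of non-dispersive media [3,4]; the nonlinear theory of Gay-Balmaz [5] includes elasticity and gravitation, but its polarization is an instantaneous function of the state. Dispersive media are described by auxiliary fields in [6–8], for linear equations in matter at rest. The thermodynamics of dielectric relaxation goes back to Kluitenberg [9], and its Galilean form for moving matter has recently been re-examined in [10]. Existence theorems are known for relativistic elastic media without electromagnetic fields [11–13], and nonlinear causality has been studied for dissipative plasmas [14]. We know of no earlier proof that a self-gravitating medium with a general dispersive law can obey the second law and have a causal, well-posed evolution.

Here we give such a proof, for every passive law of finite order whose susceptibility vanishes at infinite frequency. This class contains arbitrary anisotropic combinations of Debye, Lorentz, Drude and Ohmic terms, with magnetoelectric and non-reciprocal couplings. Passivity is also necessary. No smallness condition is imposed on the field.

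We borrow Chu's field variables [15], Oldroyd's convected components [16], the positive real lemma of system theory [17,18], and the use of curl constraints to compensate for a non-convex elastic energy [19]. The main difficulty is that the force on the bound charges enters the principal part of the equations of motion with a coefficient of arbitrary size. We construct a symmetrizer which absorbs this term.

Section 2 introduces the variables and the balance equations, and Section 3 derives the total stress-energy tensor. Section 4 deals with the constitutive equations and the second law. In Section 5 we solve the Cauchy problem and state the main results, Theorems 1 and 2. The exact solution is presented in Section 6, and Section 7 contains the conclusions.

## 2 Electromagnetic energy-momentum tensor

### 2.1 Convected components

We use the signature $(-+++)$ and Heaviside-Lorentz units with $c=1$. The particles of the medium carry three labels $\varphi^A$, and we put

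$$\Phi^A_i=\partial_i\varphi^A,\qquad \gamma^{AB}=g^{ik}\Phi^A_i\Phi^B_k,\qquad n=\sqrt{\det\gamma^{AB}}. \tag{1}$$

The strain matrix $\gamma^{AB}$ is positive definite, with inverse $\gamma_{AB}$. The velocity $U^i$ is the future unit vector satisfying $U^i\Phi^A_i=0$, and $\Delta^{ik}=g^{ik}+U^iU^k$. We orient the labels so that $d\varphi^1\wedge d\varphi^2\wedge d\varphi^3=n\,i_U\mathrm{vol}$. Since this form is closed, $\nabla_i(nU^i)=0$.

Let $X_A$ be the vectors orthogonal to $U$ with $d\varphi^A(X_B)=\delta^A_B$. We write $\partial_A=X_A^i\partial_i$, and a dot denotes $U^i\partial_i$. The polarization and magnetization vectors are described by six scalars $q=(p^A,m^A)$:

$$P=n\,p^AX_A,\qquad M=n\,m^AX_A. \tag{2}$$

The spatial two-forms dual to them do not contain the metric:

$$\mathcal P=\tfrac12\epsilon_{ABC}\,p^Ad\varphi^B\wedge d\varphi^C,\qquad \mathcal M=\tfrac12\epsilon_{ABC}\,m^Ad\varphi^B\wedge d\varphi^C. \tag{3}$$

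Here $\epsilon_{ABC}$ is the permutation symbol.

### 2.2 Maxwell's equations

Following [15], we take as the basic field a two-form $f$ built from the rest-frame vectors $E=-i_Uf$ and $H=i_U{*f}$. The Maxwell form $F$ and the induction form $G$ satisfy

$$F=f+\mathcal M,\qquad G={*f}+\mathcal P,\qquad dF=0,\qquad dG=0. \tag{4}$$

In the rest frame this gives $D=E+P$ and $B=H+M$. (The magnetization of [1] has the opposite sign.) A conduction current is counted as a part of $\dot p^A$.

Taking the exterior derivative of (3), we see that $f$ obeys the vacuum Maxwell equations with the electric and magnetic sources

$$\sigma_e=-n\,\partial_Ap^A,\quad j_e=n\,\dot p^AX_A,\qquad \sigma_m=-n\,\partial_Am^A,\quad j_m=n\,\dot m^AX_A. \tag{5}$$

No second derivatives of the labels appear, because $dd\varphi^A=0$.

### 2.3 Balance equations

Consider the tensor

$$T^{ik}_{(\rm em)}=f^{il}f^k{}_l-\tfrac14g^{ik}f_{jl}f^{jl}. \tag{6}$$

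The Poynting theorem and the momentum balance, written at a point in a comoving inertial frame, give $\nabla_kT^{ik}_{(\rm em)}=-\mathcal F^i$ with

$$\mathcal F=n(e\cdot\dot q)\,U+\sigma_eE+\sigma_mH+j_e\times H-j_m\times E. \tag{7}$$

Here $e=(E_A,H_A)$ is the set of six scalars $E_A=E_iX^i_A$ and $H_A=H_iX_A^i$.

## 3 Total stress-energy tensor

### 3.1 Lagrange formalism

Let the energy per particle be a smooth function $w(\gamma,y)$ of the strain and of the scalars $y=(s,z)$. Here $s$ is the entropy per particle, and $z\in\mathbb R^N$ is a set of internal variables whose first six members are $q$. The temperature is $\theta=\partial w/\partial s>0$, and the energy density of the matter is $W=nw$.

The action is

$$S=\int\left[\left(\frac{R-2\Lambda}{2\kappa}-W\right)\mathrm{vol}-\tfrac12f\wedge{*f}-F\wedge\mathcal P\right],\qquad f=F-\mathcal M, \tag{8}$$

where $F$ is locally the differential of a potential. Variation of the potential gives (4). The scalars $y$ are not varied, since their evolution is dissipative.

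Neither $f$ nor $F\wedge\mathcal P$ contains the metric, so no rule for the variation of a tetrad is needed. Variation of the metric gives

$$R^{ik}-\tfrac12Rg^{ik}+\Lambda g^{ik}=\kappa T^{ik},\qquad T^{ik}=T^{ik}_{(\rm m)}+T^{ik}_{(\rm em)}, \tag{9}$$

$$T_{(\rm m)ik}=\rho_{AB}\Phi^A_i\Phi^B_k-Wg_{ik}=WU_iU_k+2n\frac{\partial w}{\partial\gamma^{AB}}\Phi^A_i\Phi^B_k,\qquad \rho_{AB}=2\frac{\partial W}{\partial\gamma^{AB}}. \tag{10}$$

We call $\rho_{AB}$ the inertia tensor. The energy and the stress stored in the polarization are contained in (10) through the dependence of $w$ on $z$.

### 3.2 Equations of motion

Put $\pi^i_A=\partial W/\partial\Phi^A_i=\rho_{AB}\Phi^{Bi}$. Using $\nabla_k\Phi^A_i=\nabla_i\Phi^A_k$, we obtain the identity

$$\nabla^kT_{(\rm m)ik}=\Phi^A_i\nabla_k\pi^k_A-W_y\cdot\partial_iy, \tag{11}$$

where the subscript $y$ denotes a partial derivative. Project (7) and (11) on $U$ and on $X_A$. Given the Maxwell equations, the law $\nabla_kT^{ik}=0$ is then equivalent to

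$$\theta\dot s+w_z\cdot\dot z=e\cdot\dot q, \tag{12}$$

$$\nabla_k\pi^k_A-W_y\cdot\partial_Ay=\mathcal F_A. \tag{13}$$

Equation (12) is the first law of thermodynamics. To expand (13), note that

$$\frac{\partial\pi^i_A}{\partial\Phi^B_k}=-\rho_{AB}U^iU^k+C^{ik}_{AB},\qquad C^{ik}_{AB}=\rho_{AB}\Delta^{ik}+4\frac{\partial^2W}{\partial\gamma^{AC}\partial\gamma^{BD}}\Phi^{Ci}\Phi^{Dk}. \tag{14}$$

The tensor $C^{ik}_{AB}=C^{ki}_{BA}$ is orthogonal to $U$. Thus (13) takes the form

$$\left(-\rho_{AB}U^iU^k+C^{ik}_{AB}\right)\nabla_i\Phi^B_k+\beta^i_A\cdot\partial_iy=(j_e\times H-j_m\times E)_A, \tag{15}$$

where

$$\beta^i_A\cdot\partial_iy=\frac{\partial\pi^i_A}{\partial y}\cdot\partial_iy-W_y\cdot\partial_Ay+nE_A\partial_Bp^B+nH_A\partial_Bm^B. \tag{16}$$

The coefficient $\beta^i_A$ is also orthogonal to $U$. It grows linearly with the field.

### 3.3 Admissible states

For a covector $\xi$ orthogonal to $U$, define the acoustic tensor $Q_{AB}(\xi)=C^{ik}_{AB}\xi_i\xi_k$. Equivalently, $Q(\xi)[u,u]$ is the second derivative of $W$ along the line $\Phi^A_i+\lambda u^A\xi_i$ at $\lambda=0$, with $y$ fixed.

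We call a state $(\gamma,y)$ *admissible* if, in the sense of quadratic forms,

$$\rho>0,\qquad 0<Q(\xi)\le|\xi|^2\rho\quad\text{for all nonzero }\xi\perp U. \tag{17}$$

These are the usual conditions of relativistic elasticity [11]: the instantaneous sound speeds are real, nonzero and not larger than the speed of light. They do not involve $E$ or $H$.

## 4 Constitutive equations

### 4.1 Relaxation equations and entropy production

We close the system by the equations

$$\dot z=Z(\gamma,y,e),\qquad \theta\dot s=\mathcal D\equiv e\cdot Z_q-w_z\cdot Z. \tag{18}$$

Here $Z$ is smooth and defined for all $e$, and $Z_q$ denotes its first six components. The second equation is (12). A *medium* is a pair $(w,Z)$.

The conservation of particles gives the exact entropy balance

$$\nabla_i(nsU^i)=n\mathcal D/\theta. \tag{19}$$

We call the medium *dissipative* if $\mathcal D\ge0$ for all values of its arguments.

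### 4.2 Passive laws

Consider an extended constitutive law with constant $6\times6$ matrices,

$$\sum_j\mathsf a_j\,q^{(j)}=\sum_j\mathsf b_j\,e^{(j)},\qquad \chi(\lambda)=\Big(\sum_j\mathsf a_j\lambda^j\Big)^{-1}\sum_j\mathsf b_j\lambda^j. \tag{20}$$

The sums are finite, and $(j)$ denotes the $j$-th convective derivative. We identify the law with its susceptibility $\chi$, which gives the response of a medium initially unexcited. We assume $\chi(\infty)=0$, that is, the response is not instantaneous.

The admittance $Y(\lambda)=\lambda\chi(\lambda)$ maps $e$ to $\dot q$ and is finite at infinity. It therefore has a real realization of minimal dimension,

$$Y(\lambda)=\mathsf D+\mathsf C(\lambda-\mathsf A)^{-1}\mathsf B. \tag{21}$$

The positive real lemma [17,18] states that the following three properties are equivalent.

1. $Y$ has no poles in $\mathrm{Re}\,\lambda>0$, and $Y+Y^\dagger\ge0$ there.
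2. $\int_0^Te\cdot\dot q\,dt\ge0$ for every input $e$ and every $T$, when the system starts from zero.
3. The basis in (21) can be chosen so that

$$e\cdot(\mathsf C\zeta+\mathsf De)-\zeta\cdot(\mathsf A\zeta+\mathsf Be)\ge0\quad\text{for all }\zeta,\ e. \tag{22}$$

A law with these properties is called *passive*.

Let us show that passivity is necessary. Take a dissipative medium held at $\gamma^{AB}=\delta^{AB}$. Call $y_0$ a *stable equilibrium* if $Z(\delta,y_0,0)=0$ and $w-\theta_0s$ has a local minimum at $y_0$, where $\theta_0$ is the temperature of this state. By (12) and (18),

$$(w-\theta_0s)^{\cdot}=e\cdot\dot q-\theta_0\dot s\le e\cdot\dot q .$$

Hence $\int_0^Te\cdot\dot q\,dt\ge0$ for every process which starts at $y_0$ and stays near it. Put $e=\epsilon e_1$, so that $\dot q=\epsilon\dot q_1+O(\epsilon^2)$ on $[0,T]$. Dividing by $\epsilon^2$ and letting $\epsilon\to0$ gives property 2 for the linear response.

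### 4.3 Nonlinear realization of a passive law

Conversely, let the law be passive. Choose any thermoelastic medium $w_0(\gamma,s)$ which satisfies (17) on an open set $\mathcal U_0$ of states. We call it the *carrier*. Put $z=(q,\zeta)$ and

$$w=w_0(\gamma,s)+\tfrac12|\zeta|^2,\qquad \dot\zeta=\mathsf A\zeta+\mathsf Be,\qquad \dot q=\mathsf C\zeta+\mathsf De. \tag{23}$$

Along each world-line these equations have the susceptibility $\chi$ exactly, for any motion and any gravitational field. In an undeformed body the convected components are the ordinary ones. The function $\mathcal D$ equals the left-hand side of (22), so the medium is dissipative. If $w_0$ is convex in $s$, the state $z=0$ is a stable equilibrium.

The term added to $W$ is $n$ times a non-negative function of $z$. In the rest frame $n$ is the determinant of the spatial matrix $\Phi$, and a determinant is an affine function along lines of rank one. Therefore

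$$Q=Q_0,\qquad \rho_{AB}=\rho_{0AB}+\tfrac12n|\zeta|^2\gamma_{AB},\qquad T^{ik}=T_0^{ik}+\tfrac12n|\zeta|^2U^iU^k+T^{ik}_{(\rm em)}, \tag{24}$$

where the subscript $0$ refers to the carrier.

Thus every state in $\mathcal U_0\times\mathbb R^N$ is admissible. The last two terms of $T^{ik}$ satisfy the dominant energy condition, so $T^{ik}$ satisfies it whenever $T^{ik}_0$ does. The same argument applies to a dissipative carrier with internal variables of its own, such as inelastic strains, because the two contributions to $\mathcal D$ add.

### 4.4 The first-order magnetoelectric law

The cosmological example of [1] uses the law

$$\tau_p\dot p+p=(\varepsilon-1)E-\nu B,\qquad \tau_m\dot m+m=-\nu E+(1-1/\mu)B. \tag{25}$$

We write it at $\gamma=\delta$, where $B=H+m$, and take constant positive relaxation times. Introduce the matrices

$$K=\begin{pmatrix}\varepsilon-1&-\nu\\-\nu&1-1/\mu\end{pmatrix},\qquad \Theta=\begin{pmatrix}\tau_p&0\\0&\tau_m\end{pmatrix},\qquad J=\begin{pmatrix}0&0\\0&1\end{pmatrix},$$

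which act in the same way on each Cartesian component. Assume $K>0$ and $\mu>0$. Since $(E,B)=e+Jq$, the law becomes

$$\dot q=\Gamma(e-\Omega q),\qquad \Gamma=\Theta^{-1}K,\qquad \Omega=K^{-1}-J. \tag{26}$$

The matrix $\Omega$ is positive definite, because the only nonzero eigenvalue of $K^{1/2}JK^{1/2}$ is $1-1/\mu<1$.

With the stored energy $\frac12q\cdot\Omega q$ we have $\mathcal D=(e-\Omega q)\cdot\Gamma(e-\Omega q)$. Hence $\Gamma+\Gamma^T\ge0$ is sufficient for passivity. It is also necessary, since $Y(\infty)=\Gamma$. This condition is equivalent to $K\Theta+\Theta K\ge0$, that is, to

$$\nu^2(\tau_p+\tau_m)^2\le4\tau_p\tau_m(\varepsilon-1)(1-1/\mu). \tag{27}$$

We can now compare the energy densities. The ansatz of [1] gives $X=\frac12(E\cdot D+H\cdot B)$, whereas the energy of the field and of the polarization is

$$\tfrac12|e|^2+\tfrac12q\cdot\Omega q=X-\tfrac12q\cdot\Gamma^{-1}\dot q. \tag{28}$$

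The two agree in equilibrium, but the last term cannot be dropped during relaxation. To see this, consider a homogeneous dielectric at rest in flat space-time, with $\nu=0$, $B=H=0$ and constant $D>0$. If the total energy density were $W(n,s)+X$, its conservation would give $n\theta\dot s=\frac12D\dot P$. The entropy would then decrease whenever $P$ relaxes from above its equilibrium value.

## 5 The Cauchy problem

### 5.1 Reduced equations

We work on $\mathbb R\times\mathbb T^3$ in harmonic coordinates $(t,x^\alpha)$. The unknown is $\Psi=(g,k_i,f,\Phi^A_i,y)$, where $k_i$ stands for $\partial_ig$ and the indices of the metric are suppressed. The quantities $k_i$ and $\Phi^A_i$ are treated as independent. The vectors $U$ and $X_A$, the forms $\mathcal P$ and $\mathcal M$, and the Christoffel symbols are algebraic functions of $\Psi$.

The reduced Einstein equations are

$$\dot g=U^ik_i,\qquad g^{il}\partial_ik_l=\mathcal N(\Psi),\qquad U^i(\partial_ik_l-\partial_lk_i)=0. \tag{29}$$

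Here $\mathcal N$ is the usual right-hand side in harmonic gauge [20]. It contains no derivatives of $\Psi$, because $T^{ik}$ contains none.

For the electromagnetic field we use the contractions of (4) with $U$:

$$i_Udf=-\tfrac12\epsilon_{ABC}\,\dot m^A\Phi^B\wedge\Phi^C,\qquad i_Ud{*f}=-\tfrac12\epsilon_{ABC}\,\dot p^A\Phi^B\wedge\Phi^C. \tag{30}$$

For the matter we use (15), (18) and

$$U^i(\partial_i\Phi^A_l-\partial_l\Phi^A_i)=0. \tag{31}$$

On the right-hand sides of (15) and (30), $\dot q$ is replaced by $Z_q$. These sides are then algebraic in $\Psi$.

The initial data must satisfy the usual constraints. The slice $t=0$ is spacelike, and the pull-backs of $\Phi^A$, $F$ and $G$ to it are closed. The tangential part of $k$ equals that of $dg$. The Einstein constraints and the harmonic condition hold.

These conditions propagate. Indeed, suppose that a form $\alpha$ satisfies $i_U\alpha=0$ and $i_Ud\alpha=0$. By Cartan's formula it is invariant under the flow of $U$. If its pull-back to $t=0$ vanishes, then it vanishes identically, since $U$ is transversal to the slice. We apply this remark three times.

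1. For $\alpha=k_idx^i-dg$, the hypotheses follow from (29). Hence $k_i=\partial_ig$.
2. For $\alpha=d\Phi^A$, they follow from (31). Hence $\Phi^A=d\varphi^A$ locally.
3. Equations (30) now read $i_UdF=i_UdG=0$. Hence $dF=dG=0$.

By Section 3.2 we then have $\nabla_kT^{ik}=0$. The harmonic condition is therefore preserved by the standard argument [20]. Thus a $C^2$ solution of the reduced system with these data solves the full system.

### 5.2 Characteristics

For a covector $\xi$, put $\xi_U=U^i\xi_i$ and let $\bar\xi$ be its part orthogonal to $U$. The principal symbol splits into three independent blocks.

For each component of the metric it is

$$\left(\xi_U\delta g,\quad \xi_U\delta k_U-\bar\xi\cdot\delta\bar k,\quad \xi_U\delta\bar k-\bar\xi\,\delta k_U\right).$$

For the electromagnetic field it is

$$\left(\xi_U\delta E-\bar\xi\times\delta H,\quad \xi_U\delta H+\bar\xi\times\delta E\right).$$

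Both blocks are symmetric. Both are positive definite when $\xi_U>|\bar\xi|$.

For the matter put $u^A=U^i\delta\Phi^A_i$, $b^A_i=\Delta_i^k\delta\Phi^A_k$ and $v=\delta y$. The symbol $L(\xi)$ maps $V=(u,b,v)$ to

$$r_1=\xi_U\rho u-(Cb+\beta v)\cdot\bar\xi,\qquad r_2=\xi_Ub-u\otimes\bar\xi,\qquad r_3=\xi_Uv, \tag{32}$$

where $(Cb+\beta v)^i_A=C^{ik}_{AB}b^B_k+\beta^i_A\cdot v$. Eliminating $v$ and $b$ gives $\det L=\xi_U^{N+7}\det(\xi_U^2\rho-Q(\bar\xi))$. Up to a nonzero factor, the full characteristic determinant is

$$\xi_U^{N+39}\,\left(g^{ik}\xi_i\xi_k\right)^{12}\,\det\left(\xi_U^2\rho-Q(\bar\xi)\right). \tag{33}$$

It does not contain the electromagnetic field. In an admissible state it is nonzero for every timelike $\xi$.

Note that (17) is sharp apart from the case of degenerate $Q$. For $\rho>0$, a negative eigenvalue of $Q$ gives complex speeds, and a violation of the upper bound gives a superluminal speed.

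### 5.3 The symmetrizer

The determinant alone does not prove well-posedness, since (33) has multiple roots and $\beta$ couples the corresponding modes. Let $\omega$ be any timelike covector with $\omega_U>0$, and put $A(\xi)=L(\omega)^{-1}L(\xi)$ for $\xi$ not parallel to $\omega$. We need a positive definite form, smooth in $(\Psi,\xi)$ and homogeneous of degree zero in $\xi$, for which $A(\xi)$ is symmetric.

*Symmetry.* Define a symmetric, generally indefinite, pairing by

$$\langle(b',v'),(b,v)\rangle=C[b',b]+b'\cdot\beta v+b\cdot\beta v'.$$

With $r=L(\xi)V$, put $\mathsf S(\xi)[V',V]=u'\cdot r_1+\langle(b',v'),(r_2,r_3)\rangle$. Substitution of (32) gives

$$\begin{aligned}\mathsf S(\xi)[V',V]={}&\xi_U\left(\rho[u',u]+\langle(b',v'),(b,v)\rangle\right)\\&-\langle(u'\otimes\bar\xi,0),(b,v)\rangle-\langle(b',v'),(u\otimes\bar\xi,0)\rangle.\end{aligned} \tag{34}$$

This expression is symmetric in $V$ and $V'$. By construction, $\mathsf S(\omega)[V',A(\xi)V]=\mathsf S(\xi)[V',V]$. Hence $A(\xi)$ is symmetric for $\mathsf S(\omega)$.

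*Transported quantities.* The covector $\xi'=\xi-(\xi_U/\omega_U)\omega$ is nonzero and orthogonal to $U$. Put $\hat\xi=\xi'/|\xi'|$ and define

$$\Pi'r=(r_3,\ \hat\xi\wedge r_2),\qquad \Pi V=\Pi'L(\omega)V=\left(\omega_Uv,\ \hat\xi\wedge(\omega_Ub-u\otimes\bar\omega)\right). \tag{35}$$

The wedge product acts on the spatial index. From (32) we have $\Pi'L(\xi')=0$, and therefore

$$\Pi A(\xi)=\Pi'L(\xi)=\frac{\xi_U}{\omega_U}\,\Pi .$$

Thus $A(\xi)$ is also symmetric for the form $\Pi^T\Pi$.

*Positivity.* If $\Pi V=0$, then $v=0$ and $\omega_Ub-u\otimes\bar\omega=u_*\otimes\hat\xi$ for some $u_*$. Completing the square in (34) and using (17), we obtain

$$\begin{aligned}\omega_U\,\mathsf S(\omega)[V,V]&=\omega_U^2\rho[u,u]-Q(\bar\omega)[u,u]+Q(\hat\xi)[u_*,u_*]\\&\ge\left(\omega_U^2-|\bar\omega|^2\right)\rho[u,u]+Q(\hat\xi)[u_*,u_*].\end{aligned} \tag{36}$$

This is positive unless $u=u_*=0$, in which case $V=0$. The coefficient $\beta$ has disappeared from (36), and this is why the strength of the field plays no role.

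Now let $(\Psi,\omega,\xi)$ range over a compact set on which the states are admissible and $\xi$ is not parallel to $\omega$. We claim that

$$\mathcal S=\mathsf S(\omega)+c_0\,\Pi^T\Pi \tag{37}$$

is positive definite on this set for a sufficiently large constant $c_0$. Otherwise there would be a sequence of points and unit vectors $V$ with $\mathcal S[V,V]\le0$ and $c_0\to\infty$. A subsequence would converge to a unit vector with $\Pi V=0$ and $\mathsf S(\omega)[V,V]\le0$, contrary to (36).

The form (37) is smooth and homogeneous of degree zero in $\xi$. Together with the two symmetric blocks of Section 5.2, it symmetrizes the full system for every timelike $\omega$.

### 5.4 Existence and causality

We use two standard results for a system $\partial_t\Psi+A^\alpha(\Psi)\partial_\alpha\Psi=\mathcal R(\Psi)$ which has smooth coefficients and a smooth symmetrizer near the range of the data.

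First, data in $H^r(\mathbb T^3)$ with $r>5/2$ determine a unique solution in $C([0,T];H^r)\cap C^1([0,T];H^{r-1})$, which is smooth if the data are smooth [21, §5.2]. The time $T$ and the bound on the solution are uniform for bounded data with values in a fixed compact set. Second, a linear system whose coefficients and symmetrizer are Lipschitz in $(t,x)$, the symmetrizer being smooth in $\xi$, satisfies the $L^2$ energy estimate [22, Theorem 1.4].

With $\omega=dt$, the first result gives existence and uniqueness. We take $r\ge4$, so that the solution is $C^2$ and Section 5.1 applies. The difference of two solutions obeys a linear system with the principal part of the first solution and a bounded term of order zero. The second result gives Lipschitz dependence on the data in $L^2$. Interpolation then gives continuous dependence in $H^{r'}$ for every $r'<r$.

Causality follows by Holmgren's change of time. Suppose that, near a point $x'=0$, two solutions agree on the past side of a hypersurface $t'=0$ which is spacelike for the first of them. The function $t''=t'+|x'|^2$ has a timelike gradient near that point. On the slices $t''=\mathrm{const}$ the difference is supported in $|x'|^2\le t''$.

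Section 5.3 supplies a symmetrizer for $\omega=dt''$. The $L^2$ estimate therefore shows that the difference vanishes near the point. Thus uniqueness holds across every spacelike hypersurface. By the usual sweeping argument, in the sharp form of [23], smooth solutions whose data agree on an open set agree on its domain of dependence.

### 5.5 Main results

We have proved the following statements.

**Theorem 1.** *Let $(w,Z)$ be any medium. Let the initial data $\Psi\in H^r(\mathbb T^3)$, $r\ge4$, satisfy the constraints of Section 5.1, with $(\gamma,y)$ in an open set of admissible states and with arbitrary $E$ and $H$. Then equations (4), (9), (13) and (18) have a solution on some time interval, unique in harmonic gauge. On bounded sets of data with values in a fixed compact set of such states, it depends continuously on the data in $H^{r'}$, $r'<r$. The characteristics are given by (33). A smooth solution is determined, in the domain of dependence of an open subset of the initial slice, by its data on that subset.*

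**Theorem 2.** *Let $\chi(\lambda)$ be a real rational $6\times6$ matrix with $\chi(\infty)=0$. It is the linear response of a dissipative medium at a stable equilibrium if and only if it is passive. If it is passive, then for every carrier the medium (23) has the following properties.*

*(a) It obeys the given law exactly in convected components.*

*(b) Its entropy production is non-negative in every process.*

*(c) Its total stress-energy tensor is symmetric and conserved, and satisfies the dominant energy condition if that of the carrier does.*

*(d) Theorem 1 applies for all $(\gamma,s)\in\mathcal U_0$ and for all values of $E$, $H$, $q$ and $\zeta$.*

A carrier which is convex in $s$, as needed for the equilibrium in Section 4.3, is given in Section 6.2.

## 6 Example of an exact solution

### 6.1 Absence of complete screening

The hidden field of [1] is characterized by $X=0$ with nonzero fields. In the present model the rest-frame energy density is $W+\frac12(E^2+H^2)$. For the medium (23) it exceeds that of the carrier, at the same strain and entropy, by at least $\frac12(E^2+H^2)$. For the law (25) the excess is (28), which vanishes only for $e=q=0$.

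Complete screening is therefore a consequence of omitting the last term in (28). The anisotropy of the field can still be hidden by striction, a mechanism considered for a dark fluid by Balakin and Dolbilova [24]. We show that this can happen in a dissipative medium while it relaxes.

### 6.2 The medium

Take the matrices of Section 4.4, subject to (27). Choose constants $\ell_1,\ell_2$ with $(\varepsilon-1)\ell_1-\nu\ell_2=1$, and a rest mass $w_*\ge0$. With $\hat\gamma=n^{-2/3}\gamma$ and $z=q$, put

$$w=w_*+n^{1/3}\left[s^{4/3}\left(\tfrac12+\tfrac16\,\mathrm{tr}\,\hat\gamma\right)+\tfrac12q\cdot\Omega q+\tfrac12\left(\hat\gamma^{AB}-\delta^{AB}\right)\Sigma_{AB}\right], \tag{38}$$

$$\Sigma_{AB}=\ell_1^2p_Ap_B+(\ell_2p_A-m_A)(\ell_2p_B-m_B),\qquad \dot q=\Gamma(e-w_q). \tag{39}$$

Here $s>0$, and the indices of $p$ and $m$ are lowered with $\delta_{AB}$. The medium is dissipative, since $\mathcal D=(e-w_q)\cdot\Gamma(e-w_q)$. At $\gamma=\delta$ its law is (25). The last term in (38) describes striction.

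Let us check admissibility, first for $w_*=0$, $q=0$ and $\gamma=\delta$. For $\Phi=1+u\otimes\xi$ with $|\xi|=1$ we have $n=1+u\cdot\xi$ and $\mathrm{tr}\,\gamma=3+2u\cdot\xi+|u|^2$. Expansion of $W$ gives

$$Q[u,u]=s^{4/3}\left(\tfrac13|u|^2+\tfrac59(u\cdot\xi)^2\right),\qquad \rho_{AB}=\tfrac43s^{4/3}\delta_{AB}.$$

The squared sound speeds are $1/4$ and $2/3$, so (17) holds strictly. By homogeneity, (17) depends only on $\hat\gamma$ and $q/s^{2/3}$ when $w_*=0$. It therefore holds at any density, provided that $\hat\gamma$ is near $\delta$ and $|q|/s^{2/3}$ is small. A positive $w_*$ only increases the inertia.

### 6.3 Maxwell's equations

Consider the metric and labels

$$ds^2=-dt^2+a^2(t)\,\delta_{\alpha\beta}\,dx^\alpha dx^\beta,\qquad \varphi^A=x^A,$$

for which $n=a^{-3}$ and $\hat\gamma=\delta$. Let all vectors depend only on time and point along $x^3$. Equations (4) then say that $F_{12}=B_0$ and $G_{12}=D_0$ are constant. The orthonormal components are

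$$P=\frac p{a^2},\qquad M=\frac m{a^2},\qquad E=\frac{D_0-p}{a^2},\qquad H=\frac{B_0-m}{a^2}, \tag{40}$$

and $e=a^{-1}(D_0-p,\ B_0-m)$.

### 6.4 Constitutive equations

Introduce the conformal time by $d\eta=dt/a$, and denote $d/d\eta$ by a prime. Since $w_q=a^{-1}\Omega q$, equation (39) becomes

$$\Theta q'+q=K\begin{pmatrix}D_0-p\\B_0\end{pmatrix}.$$

Choose constants $p_0$ and $m_1$, and put $D_0=(1+\ell_1)p_0$ and $B_0=\ell_2p_0$. Substitution shows that

$$p=p_0,\qquad m=\left[(1-1/\mu)\ell_2-\nu\ell_1\right]p_0+m_1\exp(-\eta/\tau_m) \tag{41}$$

is a solution. The entropy equation (18) reads

$$\left(s^{4/3}\right)'=\left[(D_0,B_0)-q-\Omega q\right]\cdot q'=q'\cdot\Gamma^{-1}q', \tag{42}$$

and its solution is

$$s^{4/3}=s_\infty^{4/3}-\frac{\varepsilon-1}{2\det K}\,m_1^2\exp(-2\eta/\tau_m). \tag{43}$$

The entropy increases strictly when $m_1\ne0$. If $|p_0|$ and $|m_1|$ are sufficiently small compared with $s_\infty^{2/3}$, the state is admissible for all $\eta\ge0$.

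### 6.5 Einstein's equations

The energy flux vanishes, since $E$ and $H$ are parallel. By (10) and (38), the trace-free stress of the matter in an orthonormal frame is the trace-free part of $a^{-4}\Sigma$. By (6), that of the field is the trace-free part of $-(E\otimes E+H\otimes H)$. On the solution (41),

$$D_0-p=\ell_1p,\qquad B_0-m=\ell_2p-m .$$

The two contributions therefore cancel at every instant.

Apart from the rest mass, $W$ is homogeneous of degree two in $\gamma$, so the corresponding part of (10) is traceless. Thus $T^{ik}$ is the tensor of dust with density $w_*a^{-3}$ plus radiation with density $R_0a^{-4}$, where

$$R_0=s^{4/3}+\tfrac12q\cdot\Omega q+\tfrac12(D_0-p)^2+\tfrac12(B_0-m)^2 .$$

This quantity is positive, and it is constant by (42). Hence $T^{ik}$ is conserved, equation (13) is satisfied, and (9) reduces to

$$3\left(\frac{\dot a}{a}\right)^2=\Lambda+\kappa\left(\frac{w_*}{a^3}+\frac{R_0}{a^4}\right). \tag{44}$$

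For $\Lambda=w_*=0$, for instance, $a=a_0+\eta\sqrt{\kappa R_0/3}$.

The geometry is exactly that of the standard flat model with dust and radiation. For generic parameters, all of $E$, $H$, $P$, $M$, $D$ and $B$ are nonzero, and the magnetization relaxes and heats the medium. The cancellation requires the special striction (39) and a fixed ratio $D_0/B_0$. Theorem 1 applies to inhomogeneous perturbations of this solution.

## 7 Conclusions

The extended Einstein-Maxwell model of [1] has been replaced by a theory with three proved properties.

*(i)* Its stress-energy tensor (9) follows from an action. It includes the energy stored in the polarization away from equilibrium.

*(ii)* It obeys the second law exactly and realizes every passive law of finite order without instantaneous response. For the magnetoelectric law of [1] with constant relaxation times, passivity is the inequality (27).

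*(iii)* Its Cauchy problem is causal and locally well-posed. For the realization (23) this holds at all values of the field and of the polarization, under conditions on the unpolarized medium alone.

Three limitations should be kept in mind.

a) The existence theorem is local in time and concerns matter without a boundary. We have not studied the long-time stability of the solution of Section 6.

b) The medium must have a nonzero instantaneous shear modulus, however small. Perfect fluids, for which $Q$ is degenerate, are not covered. Heat conduction and an instantaneous part of the susceptibility are also outside the model.

c) A linear law does not determine its nonlinear realization. Striction and other cross-effects remain free in $w$ and $Z$, and Theorem 1 covers every such choice on its admissible states.
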